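\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fM}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\str}{{\langle r\rangle}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hlt}{ht}
\DeclareMathOperator{\sign}{sign}

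\begin{document}

\title[Lyubeznik numbers from the \v{C}ech complex]{Lyubeznik numbers of monomial ideals\\ from the \v{C}ech complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a squarefree monomial ideal in a polynomial ring $R$ over an arbitrary field. \`Alvarez Montaner and Vahidi computed the Lyubeznik numbers of $R/I$ from the linear strands of the Alexander dual ideal $I^\vee$. We give a short proof of their theorem that uses only textbook homological algebra. Replacing each localization in the \v{C}ech complex of $I$ by a Koszul complex gives a free complex with homology $I^\vee$, and the theorem is read off from its constant and linear entries. We also give a short proof of their bound for the injective dimension of $H^r_I(R)$.
\end{abstract}

\maketitle

\section{Introduction}

By the work of C.~Huneke and R.~Y.~Sharp \cite{HS} and G.~Lyubeznik \cite{Ly}, the local cohomology modules $M=H^r_I(R)$ of a regular ring containing a field have finite Bass numbers
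$\mu_p(\fp,M)=\dim_{k(\fp)}\Ext^p_{R_\fp}(k(\fp),M_\fp)$.
When $R=k[x_1,\dots,x_n]$, $\fM=(x_1,\dots,x_n)$ and $I$ is homogeneous, the \emph{Lyubeznik numbers} of $R/I$ are
$$\lambda_{p,n-r}(R/I)=\mu_p(\fM,H^r_I(R)).$$

For a squarefree monomial ideal $I$, J.~\`Alvarez Montaner and A.~Vahidi \cite[Prop.~4.1, Cor.~4.2]{AV} matched the module $H^r_I(R)$ with the $r$-linear strand of the minimal free resolution of $I^\vee$. Their main result is the formula
\begin{equation}\label{main}
\lambda_{p,n-r}(R/I)=\dim_k H_p\big(\bF^\str_\bullet(I^\vee)^*\big),
\end{equation}
where $\bF^\str_\bullet(I^\vee)^*$ is obtained by transposing the scalar matrices of that strand. They also bounded the graded injective dimension by the dimension of the graded small support \cite[Thm.~5.9]{AV}:
\begin{equation}\label{bound}
{}^*\!\id_R H^r_I(R)\le \dim {}^*\!\supp_R H^r_I(R).
\end{equation}

Their proof of \eqref{main} computes $H^p_\fM(H^r_I(R))$ in a category of $D$-modules described by hypercubes. It then invokes two results of K.~Yanagawa: the description of linear strands by Ext modules \cite{Ya00}, and the equivalence between squarefree and straight modules, which carries these Ext modules to local cohomology \cite{Ya01}. Yanagawa gave a second proof of the first result using two dualities on a derived category \cite[\S3]{Ya04}. Formula \eqref{main} was developed further in \cite{AY}.

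The most elementary route to \eqref{main} that we know in the literature passes through simplicial cohomology. M.~Musta\c{t}\u{a} \cite[Thm.~2.1, Cor.~2.2]{Mu} describes the graded pieces of $H^r_I(R)$ and the maps between them by induced subcomplexes, using a functorial nerve theorem. The resulting complex of cohomology groups computes $\Ext_R(k,H^r_I(R))$; see K.~He, F.~Suwayyid and G.-W.~Wei \cite[Thm.~B]{HSW} for a recent treatment. L.~Katth\"an \cite[Thm.~1.1]{Ka} finds the same groups and maps in the linear strands, using a chain-level form of Hochster's formula and a theorem of Herzog, Simis and Vasconcelos.

Each of these routes compares both sides of \eqref{main} with a third object. Here we go directly from the \v{C}ech complex of $I$ to $I^\vee$, and none of the results above is assumed. We replace each localization $R_m$ by the Koszul complex on the variables dividing $m$. The outcome is a free complex whose only homology is $I^\vee$. Its constant entries are the \v{C}ech differential and its linear entries are the multiplication maps, so a comparison with the minimal resolution finishes the proof.

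In Section 2 we compute Bass numbers by Koszul homology. The argument is standard; compare \cite[\S2.2]{HSW}. In Section 3 we prove \eqref{main}, together with its analogue at every face ideal. The functor used there is Yanagawa's \cite{Ya00}, and extracting the linear part from a non-minimal complex is a known device, see \cite[\S3]{EFS} and \cite[\S3]{Ya04}. The step we have not found elsewhere is Proposition \ref{resolve}, which applies the functor to the \v{C}ech complex itself. It does the work of the biduality theorems in \cite{Ya04}, the closest earlier argument. In Section 4 we deduce \eqref{bound} from the minimality of a free resolution.

\section{Bass numbers of local cohomology modules}

Throughout, $k$ is any field and $R=k[x_1,\dots,x_n]$ carries its $\bZ^n$-grading, with $\deg x_i=\varepsilon_i$. Subsets $\alpha,\beta,\gamma$ of $\{1,\dots,n\}$ are identified with vectors in $\{0,1\}^n$, so that $\one$ is the whole set. The \emph{face ideals} are the primes $\fp_\alpha=(x_i\mid i\in\alpha)$. We put $\sign(i,\gamma)=(-1)^{\#\{l\in\gamma\,\mid\, l<i\}}$.

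\subsection{The \v{C}ech complex}
Let $I=(m_1,\dots,m_s)$, where the $m_j$ are squarefree monomials. For $S\subseteq\{1,\dots,s\}$ set $m_S=\prod_{j\in S}m_j$ and $\sigma(S)=\{i\mid x_i \text{ divides } m_S\}$. The modules $H^r_I(R)$ are the cohomology of the \v{C}ech complex $(C^\bullet,\delta)$, where $C^q=\bigoplus_{|S|=q}R_{m_S}$. For $a\in\bZ^n$ we have
\begin{equation}\label{pieces}
(R_{m_S})_a=\begin{cases} k\,x^a&\text{if }\{i\mid a_i<0\}\subseteq\sigma(S),\\ 0&\text{otherwise.}\end{cases}
\end{equation}
If $a_i\ne0$, then $a-\varepsilon_i$ and $a$ are negative in the same positions, so $x_i\colon C^\bullet_{a-\varepsilon_i}\to C^\bullet_a$ is an isomorphism of complexes. Thus $M=H^r_I(R)$ has finite-dimensional graded pieces, and
\begin{equation}\label{straight}
x_i\colon M_{a-\varepsilon_i}\longrightarrow M_a\quad\text{is bijective whenever }a_i\neq0.
\end{equation}
This is the straightness property of \cite{Mu,Ya01}.

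\subsection{The Koszul complex}
Let $K_\bullet(\alpha;M)$ be the Koszul complex of a graded module $M$ on the variables $x_i$, $i\in\alpha$:
$$K_t(\alpha;M)=\bigoplus_{\gamma\subseteq\alpha,\ |\gamma|=t}Me_\gamma,\qquad
ue_\gamma\longmapsto\sum_{i\in\gamma}\sign(i,\gamma)\,x_iu\,e_{\gamma\setminus i},$$
with $\deg e_\gamma=\gamma$. The complex $K_\bullet(\alpha;R)$ resolves $R/\fp_\alpha$ and is self-dual \cite[\S1.6]{BH}, so
\begin{equation}\label{selfdual}
H_{|\alpha|-p}(K_\bullet(\alpha;M))\cong\Ext^p_R(R/\fp_\alpha,M)(-\alpha).
\end{equation}

\begin{proposition}\label{bass}
For $M=H^r_I(R)$ and every face ideal $\fp_\alpha$,
$$\mu_p(\fp_\alpha,M)=\dim_kH_{|\alpha|-p}(K_\bullet(\alpha;M))_\zero=\dim_k\Ext^p_R(R/\fp_\alpha,M)_{-\alpha}.$$
\end{proposition}

\begin{proof}
Let $W$ be the module \eqref{selfdual}. Then $\mu_p(\fp_\alpha,M)$ is the rank of $W$ over $A=R/\fp_\alpha$. Suppose that $a_i\ne0$.
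\begin{itemize}
\item[i)] If $i\notin\alpha$, then $x_i\colon K_\bullet(\alpha;M)_{a-\varepsilon_i}\to K_\bullet(\alpha;M)_a$ is an isomorphism by \eqref{straight}. Hence so is $x_i\colon W_{a-\varepsilon_i}\to W_a$.
\item[ii)] If $i\in\alpha$, then $K_\bullet(\alpha;M)_a$ is the mapping cone of the isomorphism given by i) for $\alpha\setminus i$. Hence $W_a=0$.
\end{itemize}
For $\alpha=\one$, ii) gives $W=W_\zero$ and we are done. In general, i) and ii) show that $A\otimes_kW_\zero$ maps isomorphically onto $\bigoplus_{a\in\bN^n}W_a$. By ii), each element of $W$ is multiplied into this submodule by a power of $y=\prod_{i\notin\alpha}x_i$. Therefore
\begin{equation}\label{free}
W_y\cong A_y\otimes_kW_\zero,
\end{equation}
and $W$ has rank $\dim_kW_\zero$.
\end{proof}

\section{Lyubeznik numbers and linear strands}

The Alexander dual of $I$ is $I^\vee=\bigcap_{j}\fp_{\sigma(\{j\})}$. A monomial lies in $I^\vee$ exactly when it is coprime to none of the $m_j$.

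\subsection{From the \v{C}ech complex to the Alexander dual}
To a graded module $M$ we attach the complex of free $R$-modules
$$\bG_t(M)=\bigoplus_{|\gamma|=t}M_{-\gamma}\otimes_kRe_\gamma,\qquad
\partial(u\otimes e_\gamma)=\sum_{i\in\gamma}\sign(i,\gamma)\,x_iu\otimes x_ie_{\gamma\setminus i}.$$
Here $R$ acts on the second factor and $u\otimes e_\gamma$ is given degree $\gamma$. The functor $\bG_\bullet$ is exact, since taking a graded piece is exact. The rule $ue_\gamma\mapsto u\otimes x^{\alpha-\gamma}e_\gamma$ defines an isomorphism of complexes
\begin{equation}\label{KG}
K_\bullet(\alpha;M)_\zero\cong\bG_\bullet(M)_\alpha .
\end{equation}

Let $\bT_\bullet$ be the total complex of $\bG_\bullet(C^\bullet)$. The summand $\bG_t(C^q)$ is placed in homological degree $t-q$, and on it the differential is
$$d=(-1)^t\delta+\partial.$$
This is a bounded complex of finitely generated graded free modules. It may have terms in negative homological degrees.

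\begin{proposition}\label{resolve}
We have $H_0(\bT_\bullet)\cong I^\vee$ as graded modules, and $H_j(\bT_\bullet)=0$ for $j\ne0$.
\end{proposition}

\begin{proof}
By \eqref{pieces}, $\bG_\bullet(R_{m_S})$ has the basis $x^{-\gamma}\otimes e_\gamma$, $\gamma\subseteq\sigma(S)$. In this basis it is the Koszul complex $K_\bullet(\sigma(S);R)$, which resolves $R/\fp_{\sigma(S)}$, and the localization maps become the inclusions of Koszul complexes. The augmentations therefore give a quasi-isomorphism from $\bT_\bullet$ to the Mayer--Vietoris complex
$$0\longrightarrow R\longrightarrow\bigoplus_{|S|=1}R/\fp_{\sigma(S)}\longrightarrow\bigoplus_{|S|=2}R/\fp_{\sigma(S)}\longrightarrow\cdots,$$
where $R$ is in position $0$ and the maps are the natural surjections with the \v{C}ech signs.

Fix $a\in\bN^n$ and let $U=\{j\mid m_j\text{ is coprime to }x^a\}$. In degree $a$, the summand indexed by $S$ is $kx^a$ if $S\subseteq U$, and zero otherwise. If $U\neq\emptyset$, we get the augmented cochain complex of the full simplex on $U$, which is exact. If $U=\emptyset$, that is, if $x^a\in I^\vee$, only the term $kx^a\subseteq R$ remains.
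\end{proof}

\subsection{Recovering the dictionary}
Let $(\bL_\bullet,\ell)$ be the minimal $\bZ^n$-graded free resolution of $I^\vee$, with a fixed homogeneous basis. For a matrix $\phi$ over $R$, write $\phi^{(0)}$ and $\phi^{(1)}$ for its constant and linear parts. Minimality means that $\ell^{(0)}=0$. The complex $(\bL_\bullet,\ell^{(1)})$ is the direct sum of the \emph{linear strands} $\bL^\str_\bullet(I^\vee)$, where $\bL^\str_j(I^\vee)$ is generated by the basis elements of $\bL_j$ of total degree $j+r$.

Setting every variable equal to $1$ in the matrices of $\bL^\str_\bullet(I^\vee)$ gives a complex of vector spaces $\bF^\str_\bullet(I^\vee)$. As in \cite{AV}, its transpose $\bF^\str_\bullet(I^\vee)^*$ is indexed so that the dual of $\bF^\str_{n-r-p}(I^\vee)$ is in position $p$.

\begin{theorem}\label{dictionary}
For every $r$ there is an isomorphism of complexes of $\bZ^n$-graded modules
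$$\bL^\str_\bullet(I^\vee)\cong\bG_{\bullet+r}(H^r_I(R)).$$
\end{theorem}

\begin{proof}
By Proposition \ref{resolve}, the sequence $\cdots\to\bT_1\to Z_0(\bT_\bullet)\to I^\vee\to0$ is exact, where $Z_0$ denotes the cycles. So the identity of $I^\vee$ lifts to a degree-preserving quasi-isomorphism $f\colon\bL_\bullet\to\bT_\bullet$. Its cone is a bounded exact complex of free modules, hence split exact, so $f\otimes_Rk$ is also a quasi-isomorphism.

In the bases used in Proposition \ref{resolve} we have $d^{(0)}=\pm\delta$ and $d^{(1)}=\partial$. The constant and linear parts of the equation $df=f\ell$ are
$$d^{(0)}f^{(0)}=0,\qquad \partial f^{(0)}+d^{(0)}f^{(1)}=f^{(0)}\ell^{(1)}.$$
They say that $f^{(0)}$ induces a morphism of complexes
$$(\bL_\bullet,\ell^{(1)})\longrightarrow\big(H_\bullet(\bT_\bullet,d^{(0)}),\partial\big)=\bigoplus_r\bG_{\bullet+r}(H^r_I(R)),$$
where the equality holds because $\bG_\bullet$ is exact. As a map of modules this morphism is $H_\bullet(f\otimes_Rk)\otimes_kR$, so it is bijective. It has scalar entries and preserves degrees, and $\bG_{j+r}(H^r_I(R))$ is generated in total degree $j+r$. It therefore carries the $r$-linear strand onto the $r$-th summand.
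\end{proof}

Formula \eqref{main} follows at once.

\begin{corollary}\label{lyubeznik}
For all $p$, $r$ and every face ideal $\fp_\alpha$,
$$\mu_p(\fp_\alpha,H^r_I(R))=\dim_kH_{|\alpha|-r-p}\big(\bL^\str_\bullet(I^\vee)\big)_\alpha .$$
In particular, $\lambda_{p,n-r}(R/I)=\dim_kH_p\big(\bF^\str_\bullet(I^\vee)^*\big)$.
\end{corollary}

\begin{proof}
The first formula combines Proposition \ref{bass}, \eqref{KG} and Theorem \ref{dictionary}. By the theorem, every basis element of the strand has degree at most $\one$, so the degree $\one$ part of the strand is $\bF^\str_\bullet(I^\vee)$. Take $\alpha=\one$ and dualize over $k$.
\end{proof}

\begin{remark}
In graded terms, the hypercube of $M=H^r_I(R)$ considered in \cite{AV} consists of the spaces $(M_{-\gamma})^*$ and the transposed multiplication maps. Its complex $\mathcal M^\bullet$ is the dual of $K_\bullet(\one;M)_\zero$. Thus Theorem \ref{dictionary} in degree $\one$ also gives the isomorphism $\mathcal M^\bullet\cong\bF^\str_\bullet(I^\vee)^*$ of \cite[Prop.~4.1]{AV}.
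\end{remark}

\begin{example}
Let $I=(x_1x_2,x_1x_3)\subseteq k[x_1,x_2,x_3]$, so that $I^\vee=(x_1,x_2x_3)$. Then $\bT_\bullet$ is the total complex of
$$R\longrightarrow K_\bullet(\{1,2\};R)\oplus K_\bullet(\{1,3\};R)\longrightarrow K_\bullet(\{1,2,3\};R).$$
Taking homology for the displayed arrows leaves one generator of degree $(1,0,0)$ in the middle, and $e_{\{2,3\}}$, $e_{\{1,2,3\}}$ on the right. The induced differential is $e_{\{1,2,3\}}\mapsto x_1e_{\{2,3\}}$. This is the Koszul resolution of $I^\vee$ with its quadratic entry erased. The $2$-linear strand becomes exact on setting $x_1=1$, and the $1$-linear strand gives the only nonzero Lyubeznik number, $\lambda_{2,2}=1$.
\end{example}

\section{Injective dimension and small support}

Let $M=H^r_I(R)$ be nonzero. Its \emph{small support} $\supp_RM$ is the set of primes at which some Bass number of $M$ is nonzero, and ${}^*\!\supp_RM$ is the set of face ideals in $\supp_RM$. By the dimension of either set we mean the largest length of a chain of primes \emph{belonging to it}. This is at most the dimension of its closure, so we prove \eqref{bound} in the stronger of its two possible readings.

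Bass numbers count the indecomposable summands of a minimal injective resolution, in the graded category as well \cite{GW}. Thus $\id_RM$, respectively ${}^*\!\id_RM$, is the largest $p$ such that $\mu_p(\fp,M)\ne0$ for some prime, respectively some face ideal, $\fp$.

We turn Bass numbers into Betti numbers by duality, an idea found in the work of E.~Miller \cite{Mi}; see also \cite[\S3]{Ya04}. Set
$$N=\bigoplus_{a\in\bN^n}N_a,\qquad N_a=\Hom_k(M_{-a},k),$$
with $x_i$ acting by the transpose of its action on $M$. By \eqref{straight}, $N$ is generated in squarefree degrees, so it is finitely generated. The complex $K_\bullet(\one;N)_\alpha$ has $p$-th term $\bigoplus_{\gamma\subseteq\alpha,\,|\gamma|=p}N_{\alpha-\gamma}$, and it is the $k$-dual of $\Hom_R(K_\bullet(\alpha;R),M)_{-\alpha}$. Proposition \ref{bass} therefore gives
\begin{equation}\label{betti}
\mu_p(\fp_\alpha,M)=\dim_k\Tor^R_p(k,N)_\alpha .
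\end{equation}

\begin{theorem}\label{chain}
If $p\geq1$ and $\mu_p(\fp_\alpha,M)\ne0$, then $\mu_{p-1}(\fp_\beta,M)\ne0$ for some $\beta\subsetneq\alpha$. Consequently
$${}^*\!\id_RH^r_I(R)\le\dim{}^*\!\supp_RH^r_I(R).$$
\end{theorem}

\begin{proof}
Let $P_\bullet$ be the minimal $\bN^n$-graded free resolution of $N$. By \eqref{betti}, $P_p$ has a basis element of degree $\alpha$. By minimality, its image is a nonzero element of $\fM P_{p-1}$. So $P_{p-1}$ has a basis element of some degree $\beta\subsetneq\alpha$, and \eqref{betti} gives $\mu_{p-1}(\fp_\beta,M)\ne0$. Iterating, we obtain a chain of length $p$ in ${}^*\!\supp_RM$ that ends at $\fp_\alpha$.
\end{proof}

The ungraded bound of \cite[Rem.~5.10]{AV} follows as well.

\begin{corollary}
We have $\id_RH^r_I(R)\le\dim\supp_RH^r_I(R)$.
\end{corollary}

\begin{proof}
Given a prime $\fp$, put $\alpha=\{i\mid x_i\in\fp\}$, $A=R/\fp_\alpha$ and $h=\hlt(\fp/\fp_\alpha)$. By \eqref{free}, $\Ext^q_R(A,M)_\fp$ is free of rank $\mu_q(\fp_\alpha,M)$ over the $h$-dimensional regular local ring $A_\fp$. The change of rings spectral sequence
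$$\Ext^t_{A_\fp}\big(k(\fp),\Ext^q_R(A,M)_\fp\big)\Longrightarrow\Ext^{t+q}_{R_\fp}(k(\fp),M_\fp)$$
is thus concentrated in $t=h$. This gives the formula of Goto and Watanabe \cite[Thm.~1.2.3]{GW} in our case: $\mu_{q+h}(\fp,M)=\mu_q(\fp_\alpha,M)$ for all $q\in\bZ$.

Suppose that $\mu_p(\fp,M)\ne0$. Then $\mu_{p-h}(\fp_\alpha,M)\neq0$, so Theorem \ref{chain} provides a chain of length $p-h$ in $\supp_RM$ ending at $\fp_\alpha$. Extend it by a chain $\fp_\alpha=\fq_0\subsetneq\dots\subsetneq\fq_h=\fp$. Each $\fq_j$ contains the same variables as $\fp$, so it lies in $\supp_RM$ by the same formula. The extended chain has length $p$.
\end{proof}

\end{document}
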